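\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sr}{\mathcal{S}_r(\mathbb{C}^d)}
\newcommand{\Sd}{\mathcal{S}(\mathbb{C}^d)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{fact*}{Fact}

\begin{document}

\title{A short proof of the minimax rate\\ for gentle quantum state tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
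\maketitle

\begin{abstract}
Butucea, Johannes and Stein showed that a rank $r$ state on $\C^d$ can be estimated from $n$ copies, each measured $\alpha$-gently, with squared Frobenius risk $rd^2/(n\alpha^2)$ up to a logarithm, and that no such procedure does better. We give a short proof of both bounds.

For the upper bound we use measurement operators proportional to $I+\alpha U$ with $U$ unitary. They are gentle by a one-line geometric argument, and the observed $U$ has mean proportional to the state. For the lower bound we write $\rho=XX^t$ and change signs in the triangular factor $X$, which treats all ranks at once. The proofs hold in every dimension and for every $\alpha<1$. An additional argument, not needed for the original theorem, removes the logarithm.
\end{abstract}

\section{Introduction}

Measuring a quantum system changes its state. An experimenter who wants to keep the system must therefore accept less informative observations, and it is natural to ask how many more copies this costs. A measurement is called $\alpha$-gentle if no outcome moves the state by more than $\alpha$ in trace distance. We consider tomography, the estimation of the whole state, when each of $n$ copies is measured separately and gently.

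Without this constraint, low-rank states can be estimated by linear inversion followed by a projection \cite{GKKT} or by spectral thresholding \cite{BGK}. Aaronson and Rothblum \cite{AR} related gentle measurements to differential privacy, for which classical minimax theory is well developed \cite{DJW}. Butucea, Johannes and Stein then studied locally gentle procedures for qubits \cite{BJS25} and for state certification \cite{BJS26a}.

In \cite{BJS} the same authors found the rate $rd^2/(n\alpha^2)$ for tomography of rank $r$ states. Their main result consists of an upper bound with a factor $\log d$ and a rank consistency statement \cite[Theorem~8]{BJS}, and a lower bound \cite[Theorem~10]{BJS}. The upper bound applies a privacy kernel to a complete set of mutually unbiased bases. Such sets are known to exist only in prime power dimensions, and in other dimensions the bound in \cite{BJS} depends on an efficiency parameter. The lower bound uses separate constructions for high rank, low rank and pure states. The low rank one requires a commutator expansion of a matrix exponential and estimates of its remainders. We know of no other proof.

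\smallskip

In this paper we prove the two bounds as Theorems~\ref{thm:upper} and~\ref{thm:lower}. Two choices account for the simplification.
\begin{itemize}
\item We take the \emph{measurement operators} to be multiples of $I+\alpha U$, instead of choosing outcome probabilities first and taking square roots. Gentleness and unbiasedness are then immediate, and the estimator is bounded. No privacy kernel, unbiased bases or variance computation is needed.
\item We place the hypercube of hypotheses in a \emph{factor} $X$ of $\rho=XX^t$. Positivity, trace and rank are automatic, the signs appear exactly as entries of $\rho$, and the effect of changing one sign is given by an identity without remainder.
\end{itemize}
No result of \cite{BJS} is used. Apart from textbook facts, the only outside tool in the two proofs is the matrix Hoeffding inequality.

The outline of both proofs is inherited. Passing from an operator norm bound to a rank-dependent bound follows \cite{GKKT,BGK}. Combining Assouad's method with an eigenvalue bound for gentle measurements is the strategy of \cite{BJS}, with classical counterparts in \cite{DJW,ACST}. Putting the free parameters in an off-diagonal block is common in low-rank lower bounds; see \cite{BJS} and, for measurements that need not be gentle, \cite{NZ}.

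Section~\ref{sec:background} fixes notation, and Section~\ref{sec:gentle} gives one sufficient and one necessary condition for gentleness. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. The two appendices are complements. Appendix~\ref{app:log} removes the logarithm, and Appendix~\ref{app:mub} shows that the same reasoning covers the particular estimator of \cite{BJS}.

\section{Background on quantum statistics}
\label{sec:background}

Throughout, $d\ge2$, $1\le r\le d$, $n\ge1$ and $0<\alpha<1$. We write $\Sd$ for the set of states, that is, positive semi-definite $d\times d$ matrices of trace one, and $\Sr$ for the states of rank exactly $r$. Eigenvalues are ordered as $\lambda_1\ge\dots\ge\lambda_d$. The operator and Frobenius norms are $\norm{\cdot}_{op}$ and $\norm{\cdot}_F$, and $\norm{A}_{Tr}=\frac12\Tr|A|$. The trace distance between the pure states spanned by a unit vector $\psi$ and a vector $\phi\neq0$ is
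\begin{equation}
\label{eq:pure}
\left(1-\frac{|\langle\psi|\phi\rangle|^2}{\norm{\phi}^2}\right)^{1/2}=\min_{z\in\C}\norm{\psi-z\phi}.
\end{equation}

A measurement is a countable family of matrices $M=(M_\omega)_{\omega\in\Omega}$ such that the matrices $E_\omega=M_\omega^*M_\omega$ sum to $I$. On the state $\rho$ it returns $\omega$ with probability $\Tr[\rho E_\omega]$ and leaves the state $\rho_{M\to\omega}=M_\omega\rho M_\omega^*/\Tr[\rho E_\omega]$. We discard outcomes with $M_\omega=0$.

\begin{definition}
A measurement $M$ is $\alpha$-gentle on a set $\mathcal S$ of states if $\norm{\rho-\rho_{M\to\omega}}_{Tr}\le\alpha$ for every $\rho\in\mathcal S$ and every outcome $\omega$ of positive probability. A product of $n$ such measurements, one on each copy, is called locally $\alpha$-gentle on $\mathcal S$.
\end{definition}

\section{Gentle measurements}
\label{sec:gentle}

The first lemma supplies the measurement for the upper bound. The passage to mixed states by purification is also used in \cite{BJS}.

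\begin{lemma}
\label{lem:sufficient}
If each $M_\omega$ is a multiple of $I+\alpha U_\omega$ with $U_\omega$ unitary, then $M$ is $\alpha$-gentle on $\Sd$.
\end{lemma}

\begin{proof}
Let $\psi\in\C^d\otimes\C^d$ be a purification of $\rho$ and put $\phi=\psi+\alpha(U_\omega\otimes I)\psi$. Then $\norm{\psi-\phi}=\alpha$, so by \eqref{eq:pure} the corresponding pure states are at trace distance at most $\alpha$. Their partial traces are $\rho$ and $\rho_{M\to\omega}$, and the partial trace does not increase the trace distance.
\end{proof}

The second lemma is all that the lower bound needs to know about gentleness. It is a form of the implication from gentleness to differential privacy \cite{AR}. In \cite{BJS} it is proved with this constant for positive $M_\omega$, and with a larger constant for general $M_\omega$ and $\alpha<1/2$. We avoid positivity by the convexity argument familiar from the Toeplitz--Hausdorff theorem \cite{Davis}. For related results on the angle through which an operator turns vectors, see \cite{AP}.

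\begin{lemma}
\label{lem:necessary}
If $M$ is $\alpha$-gentle on $\Sr$, then every outcome satisfies
\[
\lambda_1(E_\omega)-\lambda_d(E_\omega)\le\gamma\,\lambda_d(E_\omega),
\qquad\text{where }\gamma=\left(\frac{1+\alpha}{1-\alpha}\right)^2-1=\frac{4\alpha}{(1-\alpha)^2}.
\]
\end{lemma}

\begin{proof}
Pure states are limits of rank $r$ states, so by continuity $M$ is $\alpha$-gentle on pure states. By \eqref{eq:pure} this means that
\begin{equation}
\label{eq:angle}
(1-\alpha^2)\Tr[\sigma E_\omega]\le\left|\Tr[\sigma M_\omega]\right|^2
\end{equation}
for every pure $\sigma$; the inequality is trivial if $\Tr[\sigma E_\omega]=0$.

Let $u,v$ be orthonormal eigenvectors of $E_\omega$ for its largest and smallest eigenvalues $s_1^2$ and $s_d^2$, where $s_1>0$ and $s_d\ge0$. The states supported on the span of $u,v$ form a three-dimensional ball, the Bloch ball, whose boundary consists of pure states. The affine map $\sigma\mapsto\Tr[\sigma M_\omega]$ takes values in a real plane, so every point of the ball lies on a chord along which this map is constant. Inequality \eqref{eq:angle} holds at both ends of the chord and its left side is affine. Hence it holds on the whole ball. For $\sigma=p\ket u\bra u+(1-p)\ket v\bra v$ we obtain
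\[
(1-\alpha^2)\left(ps_1^2+(1-p)s_d^2\right)\le\left(ps_1+(1-p)s_d\right)^2,\qquad 0\le p\le1 .
\]
Taking $p>0$ small rules out $s_d=0$. Taking $p=s_d/(s_1+s_d)$ gives $1-\alpha^2\le4s_1s_d/(s_1+s_d)^2$, which is $s_1/s_d\le(1+\alpha)/(1-\alpha)$.
\end{proof}

\section{A gentle estimator of the state}
\label{sec:upper}

\subsection{The measurement}

Let $F$ be the Fourier matrix, $F_{jk}=d^{-1/2}e^{2\pi\mathrm{i}jk/d}$. For $\omega=(\xi,\zeta)$ in $\Omega=\{\pm1,\pm\mathrm i\}^d\times\{\pm1,\pm\mathrm i\}^d$ define
\begin{equation}
\label{eq:measurement}
U_\omega=\diag(\xi)\,F\diag(\zeta),\qquad M_\omega=\frac{I+\alpha U_\omega}{\sqrt{(1+\alpha^2)|\Omega|}} .
\end{equation}
Write $\E_0$ for the uniform average over $\Omega$. Since $U_{jk}=\xi_j\zeta_kF_{jk}$,
\begin{equation}
\label{eq:moments}
\E_0[U_{jk}]=0,\qquad \E_0[U_{jk}U_{lm}]=0,\qquad \E_0\big[U_{jk}\overline{U_{lm}}\big]=\frac{\delta_{jl}\delta_{km}}{d}.
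\end{equation}
With $\theta=\alpha/(1+\alpha^2)$ we have $E_\omega=(I+\theta U_\omega+\theta U_\omega^*)/|\Omega|$. These matrices sum to $I$ by \eqref{eq:moments}, so $M$ is a measurement, and it is $\alpha$-gentle on $\Sd$ by Lemma~\ref{lem:sufficient}. Again by \eqref{eq:moments}, the unitary that we observe has mean
\[
\E_\rho[U]=\E_0\big[(1+\theta\Tr[\rho U]+\theta\Tr[\rho U^*])\,U\big]=\frac{\theta}{d}\,\rho .
\]
Therefore the Hermitian matrix $Y=\frac{d}{2\theta}(U+U^*)$ satisfies
\begin{equation}
\label{eq:Y}
\E_\rho[Y]=\rho,\qquad \norm{Y-\rho}_{op}\le\frac{2d}{\alpha}+1\le\frac{3d}{\alpha}.
\end{equation}

\begin{remark}
This measurement is the well-known Hadamard test with a biased control qubit. Draw $(\xi,\zeta)$ uniformly, prepare one ancilla proportional to $\ket0+\alpha\ket1$, apply $U_{(\xi,\zeta)}$ controlled by the ancilla, measure the ancilla in the basis $\ket\pm$, and report $(\pm\xi,\zeta)$.
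\end{remark}

\subsection{The estimator and its risk}

We measure each copy with $M$ and let $\bar\rho_n$ be the average of the $n$ resulting matrices $Y$. Given $t\ge0$, put
\[
\tau=\max\Big\{t,\ \min_{\sigma\in\Sd}\norm{\sigma-\bar\rho_n}_{op}\Big\},
\]
and let $\hat\rho_n$ be a state of smallest rank among those with $\norm{\hat\rho_n-\bar\rho_n}_{op}\le\tau$. The estimator does not use $r$.

\begin{theorem}
\label{thm:upper}
Let $\epsilon\in(0,1]$ and $t^2=92\log(d/\epsilon)\,d^2/(n\alpha^2)$. The estimator $\hat\rho_n$ is based on a measurement that is locally $\alpha$-gentle on $\Sd$, and
\[
\sup_{\rho\in\Sr}\E_\rho\left[\norm{\hat\rho_n-\rho}_F^2\right]\le16\,rt^2=1472\,\frac{rd^2}{n\alpha^2}\log\left(\frac d\epsilon\right).
\]
If $\rho\in\Sr$ has smallest non-zero eigenvalue $\lambda_r(\rho)>2t$, then $\P_\rho(\rank\hat\rho_n=r)\ge1-\epsilon$.
\end{theorem}

The value of $t$ is that of \cite[Theorem~8]{BJS}, where the last assertion is made for $\lambda_r(\rho)\ge6t$. The proof uses the following case of the matrix Hoeffding inequality.

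\begin{fact*}[{\cite[Corollary~4.2]{MJCFT}}]
If $A_1,\dots,A_n$ are independent centered Hermitian $d\times d$ matrices with $\norm{A_i}_{op}\le B$, then $\P\big(\|\frac1n\sum_iA_i\|_{op}\ge s\big)\le2d\exp(-ns^2/(2B^2))$ for all $s\ge0$.
\end{fact*}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Delta=\norm{\bar\rho_n-\rho}_{op}$. By \eqref{eq:Y} and the Fact, $\P_\rho(\Delta\ge s)\le2d\exp(-n\alpha^2s^2/(18d^2))$. At $s=t$ the right side is at most $2d(\epsilon/d)^2\le\epsilon$. Integrating over $s^2\ge t^2$, we get
\begin{equation}
\label{eq:tail}
\P_\rho(\Delta>t)\le\epsilon,\qquad \E_\rho\left[\max\{t,\Delta\}^2\right]\le t^2+\frac{18d^2}{n\alpha^2}\,\epsilon\le2t^2 .
\end{equation}
For any state $\sigma$, the matrix $\sigma-\rho$ is non-negative on the kernel of $\rho$, so it has at most $r$ negative eigenvalues. Its trace is zero, so $\Tr|\sigma-\rho|\le2r\norm{\sigma-\rho}_{op}$ and
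\begin{equation}
\label{eq:norms}
\norm{\sigma-\rho}_F^2\le2r\norm{\sigma-\rho}_{op}^2 .
\end{equation}
Since $\rho$ is a state, $\tau\le\max\{t,\Delta\}$ and thus $\norm{\hat\rho_n-\rho}_{op}\le2\max\{t,\Delta\}$. Together with \eqref{eq:tail} and \eqref{eq:norms} this gives the risk bound.

On the event $\Delta\le t$, the state $\rho$ is a candidate in the definition of $\hat\rho_n$, so $\rank\hat\rho_n\le r$. On the same event, Weyl's inequality gives $\lambda_r(\hat\rho_n)\ge\lambda_r(\rho)-2t$, which is positive under the last assumption.
\end{proof}

\section{Lower bound for gentle estimation}
\label{sec:lower}

\begin{theorem}
\label{thm:lower}
For every measurement that is locally $\alpha$-gentle on $\Sr$ and every estimator $\hat\rho$ based on its outcome,
\[
\sup_{\rho\in\Sr}\E_\rho\left[\norm{\hat\rho-\rho}_F^2\right]\ge\min\left\{\frac1{8r},\ \frac{(1-\alpha)^4}{73728}\,\frac{rd^2}{n\alpha^2}\right\}.
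\]
\end{theorem}

This contains \cite[Theorem~10]{BJS}. There $\alpha$ stays below $1/2$, and the first term of the minimum is $1/(4d^2)$ for full rank, $1/(4d^3r^5)$ for low rank and $1/8$ for pure states. Each of these is at most $1/(8r)$.

\subsection{General scheme}

Let $J$ be a set of $D$ matrix positions. For $\nu\in\{-1,1\}^J$ and $e\in J$, write $\nu^e$ for $\nu$ with the sign at $e$ changed. We use Assouad's lemma \cite{Yu} in the following form.

\begin{lemma}
\label{lem:assouad}
Let $(\rho_\nu)_{\nu\in\{-1,1\}^J}$ be states with entries $(\rho_\nu)_e=h\nu_e$ for $e\in J$, where $h>0$, and let $\P_\nu$ be the law of the data under $\rho_\nu$. If $\sum_{e\in J}D_{KL}(\P_\nu\|\P_{\nu^e})\le D/2$ for every $\nu$, then every estimator satisfies $\max_\nu\E_\nu\big[\norm{\hat\rho-\rho_\nu}_F^2\big]\ge Dh^2/2$.
\end{lemma}

\begin{proof}
Since $|z-h|^2+|z+h|^2\ge2h^2$ for all $z\in\C$,
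\[
\E_\nu\big[|\hat\rho_e-h\nu_e|^2\big]+\E_{\nu^e}\big[|\hat\rho_e+h\nu_e|^2\big]\ge2h^2\left(1-\norm{\P_\nu-\P_{\nu^e}}_{TV}\right).
\]
By the Pinsker and Cauchy--Schwarz inequalities, $\sum_e\norm{\P_\nu-\P_{\nu^e}}_{TV}\le D/2$. Now sum the display over $e$ and average over $\nu$. The left side becomes at most twice the average risk, and the right side at least $Dh^2$.
\end{proof}

The next lemma verifies the assumption on the divergences when the signs sit in a factor of the state.

\begin{lemma}
\label{lem:flip}
Let $X$ be a real $d\times r$ matrix with $\norm X_F=1$ and $|X_e|=b$ for $e\in J$. Let $X^e$ be $X$ with the sign of entry $e$ changed. For a measurement that is locally $\alpha$-gentle on $\Sr$, let $\P$ and $\P^e$ be the laws of the outcome on $n$ copies of $XX^t$ and of $X^e(X^e)^t$. Then
\[
\sum_{e\in J}D_{KL}(\P\|\P^e)\le16\,n\gamma^2b^2 .
\]
\end{lemma}

\begin{proof}
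The divergence is additive over the copies, so we may take $n=1$. Fix an outcome $\omega$, write $E=E_\omega$, and let $E^\circ$ be $E$ with its diagonal set to zero. Both $E$ and its diagonal part lie between $\lambda_d(E)I$ and $\lambda_1(E)I$. By Lemma~\ref{lem:necessary}, $\lambda_d(E)>0$ and $\norm{E^\circ}_{op}\le\gamma\lambda_d(E)$.

Let $e=(i,j)$. In $\P(\omega)=\sum_{l,m,q}X_{lq}E_{lm}X_{mq}$, the terms that contain $X_{ij}$ exactly once add up to $2X_{ij}\re(E^\circ X)_{ij}$. Only these terms are affected by the change of sign, so
\[
\P(\omega)-\P^e(\omega)=4X_{ij}\re(E^\circ X)_{ij}.
\]
Since $\P^e(\omega)\ge\lambda_d(E)$ and $\norm{E^\circ X}_F\le\norm{E^\circ}_{op}$, it follows that
\[
\sum_{e\in J}\frac{(\P(\omega)-\P^e(\omega))^2}{\P^e(\omega)}\le\frac{16b^2\norm{E^\circ X}_F^2}{\lambda_d(E)}\le16\gamma^2b^2\,\lambda_d(E).
\]
We sum over $\omega$, using $\sum_\omega\lambda_d(E_\omega)\le1$ and the bound $D_{KL}\le\chi^2$.
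\end{proof}

\subsection{Construction of the hypothesis states}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $k=\lceil r/2\rceil$ and $J=\{(i,j):1\le j\le k<i\le d\}$. Since $d-k\ge\lfloor d/2\rfloor\ge d/3$, we have $D=k(d-k)\ge rd/6$. Define $a,b>0$ by
\[
b^2=\min\left\{\frac1{2D},\ \frac{D}{32n\gamma^2}\right\},\qquad ra^2+Db^2=1,
\]
so that $a^2\ge1/(2r)$. For $\nu\in\{-1,1\}^J$ let $\rho_\nu=X_\nu X_\nu^t$, where $X_\nu$ is the $d\times r$ matrix
\[
(X_\nu)_{ij}=\begin{cases}a& i=j,\\ b\,\nu_{ij}&(i,j)\in J,\\ 0&\text{otherwise.}\end{cases}
\]
The matrix $X_\nu$ is lower triangular with non-zero diagonal and $\norm{X_\nu}_F=1$, so $\rho_\nu\in\Sr$. For $j\le k$, the only non-zero entry in row $j$ of $X_\nu$ is the diagonal one. Hence $(\rho_\nu)_{ij}=ab\,\nu_{ij}$ for all $(i,j)\in J$.

By Lemma~\ref{lem:flip} and the choice of $b$, Lemma~\ref{lem:assouad} applies with $h=ab$. The maximal risk is therefore at least
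\[
\frac{Da^2b^2}{2}\ge\frac{Db^2}{4r}=\min\left\{\frac1{8r},\ \frac{D^2}{128\,rn\gamma^2}\right\}.
\]
Inserting $D\ge rd/6$ and $\gamma=4\alpha/(1-\alpha)^2$ completes the proof.
\end{proof}

\begin{remark}
The bound also holds if the gentle measurement on each new copy is chosen according to the earlier outcomes. In Lemma~\ref{lem:flip}, replace additivity by the chain rule. For all $e$ the past is averaged under the same law $\P$, so the one-copy bound can be applied conditionally on the past.
\end{remark}

\appendix

\section{Removing the logarithm}
\label{app:log}

For the measurement \eqref{eq:measurement}, the matrix Hoeffding inequality can be replaced by a standard net argument. Together with Theorem~\ref{thm:lower}, this determines the minimax risk up to constants in every dimension, whenever $n\alpha^2\ge r^2d^2$ and $\alpha$ is bounded away from $1$.

\begin{proposition}
With $t=0$, the estimator of Section~\ref{sec:upper} satisfies
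\[
\sup_{\rho\in\Sr}\E_\rho\left[\norm{\hat\rho_n-\rho}_F^2\right]\le12800\,\frac{rd^2}{n\alpha^2}.
\]
\end{proposition}

\begin{proof}
The loss is at most $2$, so we may assume $n\ge2d$. As in the proof of Theorem~\ref{thm:upper}, the loss is at most $8r\Delta^2$.

Fix a unit vector $v$ and put $Z=\re\bra vU\ket v=\sum_j\re(\xi_j\overline{v_j}w_j)$, where $w=F\diag(\zeta)v$. Let $g$ be an independent complex variable whose real and imaginary parts are independent standard Gaussians. For real $s$ with $s^2\le d/2$,
\[
\E_0e^{sZ}\le\E_0e^{\frac{s^2}2\sum_j|v_j|^2|w_j|^2}\le\sum_j|v_j|^2\,\E_0\E_ge^{s\re(gw_j)}\le\E_ge^{\frac{s^2|g|^2}{2d}}=\frac1{1-s^2/d}\le e^{2s^2/d}.
\]
The first step is Hoeffding's lemma in $\xi$. The second is convexity together with $e^{s^2|w_j|^2/2}=\E_ge^{s\re(gw_j)}$. The third is Hoeffding's lemma in $\zeta$.

Under $\rho$, the density of $\omega$ with respect to the uniform law is $1$ plus a function that is odd in $\xi$, whereas $\cosh(sZ)$ is even in $\xi$. So $\E_\rho\cosh(sZ)=\E_0\cosh(sZ)$, and by Jensen's inequality
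\[
\E_\rho e^{s(Z-\E_\rho Z)}\le\E_\rho e^{sZ}\;\E_\rho e^{-sZ}\le\big(\E_\rho\cosh(sZ)\big)^2\le e^{4s^2/d}.
\]
We have $\bra vY\ket v=(d/\theta)Z$ with $d/\theta\le2d/\alpha$. Markov's inequality with $s=\pm d/\sqrt n$ therefore gives
\[
\P_\rho\left(\big|\bra v(\bar\rho_n-\rho)\ket v\big|>\frac{2dx}{\alpha\sqrt n}\right)\le2e^{4d-dx},\qquad x>0 .
\]
There is a set $N$ of at most $9^{2d}$ unit vectors such that $\norm A_{op}\le2\max_{v\in N}|\bra vA\ket v|$ for all Hermitian $A$; apply \cite[Lemmas~5.2 and~5.4]{Ver} in $\mathbb R^{2d}$. Since $2\cdot9^{2d}\le e^{5d}$, a union bound yields $\P_\rho\big(\Delta>4dx/(\alpha\sqrt n)\big)\le e^{-d(x-9)}$. Integrating gives $\E_\rho[\Delta^2]\le1600\,d^2/(n\alpha^2)$.
\end{proof}

\section{The estimator based on mutually unbiased bases}
\label{app:mub}

Theorem~8 of \cite{BJS} is phrased for one particular estimator. We recall it and check that the argument of Section~\ref{sec:upper} applies to it too.

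Let $(e^{(m)}_j)_{j\le d}$, $m\le d+1$, be mutually unbiased bases with projections $P_j^{(m)}$. They satisfy $\sum_{m,j}\Tr[\rho P^{(m)}_j]P^{(m)}_j=\rho+I$ for every state $\rho$ (see \cite{GKKT}). Let $q(\cdot|j)$ be the law on $\{0,1\}^d$ of the $j$-th standard unit vector after each bit is flipped independently with probability $\beta=(1-\alpha)/2$. For an outcome $(w,m)$ put
\[
M_{w,m}=\sum_j\sqrt{\frac{q(w|j)}{d+1}}\,P^{(m)}_j,\qquad \Pi=\sum_jw_jP^{(m)}_j,\qquad Y=\frac{d+1}\alpha(\Pi-\beta I)-I .
\]
Let $\bar\rho_n$ be the average of the $n$ matrices $Y$. Its Frobenius projection onto $\Sd$ is $\check\rho_n=(\bar\rho_n-cI)_+$, with $c$ chosen to make the trace one (see \cite{GKKT}). Write $x_1\ge\dots\ge x_d$ for the eigenvalues of $\check\rho_n$ and $h_k=\frac1k\sum_{j>k}x_j$. Spectral thresholding selects the largest $k$ with $x_k+h_k>2t$; we take $k=1$ if there is none. It returns the state $\tilde\rho_n$ with the same eigenvectors and with eigenvalues $x_1+h_k,\dots,x_k+h_k,0,\dots,0$.

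\begin{proposition}
Let $\epsilon$ and $t$ be as in Theorem~\ref{thm:upper} and let $\rho\in\Sr$. The measurement above is $\alpha$-gentle on $\Sd$, and $\E_\rho\big[\norm{\tilde\rho_n-\rho}_F^2\big]\le100\,rt^2$. If $\lambda_r(\rho)\ge6t$, then $\P_\rho(\rank\tilde\rho_n=r)\ge1-\epsilon$.
\end{proposition}

\begin{proof}
As a function of $j$, $\sqrt{q(w|j)}$ is proportional to $\big(\frac{1+\alpha}{1-\alpha}\big)^{w_j}$. So $M_{w,m}$ is a multiple of $I+\alpha(2\Pi-I)$, and Lemma~\ref{lem:sufficient} gives gentleness. The index $m$ is uniform and $\E_\rho[w_j\,|\,m]=\beta+\alpha\Tr[\rho P^{(m)}_j]$, whence $\E_\rho[Y]=\rho$. Since $0\le\Pi\le I$, we have $2\norm{Y-\rho}_{op}\le2(d+1)/\alpha\le3d/\alpha$. Thus \eqref{eq:tail} holds with $2\Delta$ in place of $\Delta=\norm{\bar\rho_n-\rho}_{op}$.

The two spectral steps are handled as in \cite{BGK,BJS}. Weyl's inequality gives $\Tr(\bar\rho_n-\Delta I)_+\le1\le\Tr(\bar\rho_n+\Delta I)_+$, so $|c|\le\Delta$. As $\bar\rho_n\ge-\Delta I$, the projection moves each eigenvalue by at most $\Delta$, and $\norm{\check\rho_n-\rho}_{op}\le2\Delta$. If $k<d$, then $x_{k+1}+h_{k+1}\le2t$. So the discarded eigenvalues are at most $2t$, and $h_k=h_{k+1}+(x_{k+1}+h_{k+1})/k\le4t$. In all cases $\norm{\tilde\rho_n-\rho}_{op}\le4t+2\Delta\le5\max\{t,2\Delta\}$, and \eqref{eq:norms} gives the risk bound.

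On the event $2\Delta\le t$ we have $|x_j-\lambda_j(\rho)|\le t$ for all $j$. For $l>r$ this gives $x_l\le t$ and $h_l=\frac1l\sum_{j\le l}(\lambda_j(\rho)-x_j)\le t$, so $k\le r$. If $\lambda_r(\rho)\ge6t$, then $x_r\ge5t$, so $k=r$.
\end{proof}

\end{document}
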